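\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\F}{\mathcal F}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{A short proof of the lifting theorem for Lipschitz free spaces over Cantor sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every nonzero separable Banach space $X$ has a subset $K$, homeomorphic to the Cantor space, such that $X$ is linearly isometric to a $1$-complemented subspace of the Lipschitz-free space over $K$. H\'ajek, Lancien and Perneck\'a obtained this with constants $1+\eps$ by a perturbation argument. We replace their estimates by an exact formula, which gives a short and elementary proof and removes the $\eps$.
\end{abstract}

\maketitle
\markboth{}{}

\section{Introduction}

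For a metric space $M$ with a base point $0$, let $\Lip_0(M)$ be the space of Lipschitz functions $f:M\to\mathbb R$ with $f(0)=0$, normed by the least Lipschitz constant. The evaluations $\delta(y):f\mapsto f(y)$ form an isometric copy of $M$ in $\Lip_0(M)^*$, and their closed linear span is the \emph{Lipschitz-free space} $\F(M)$. We need only two basic facts about it (see \cite{GK}). Let $X$ be a real Banach space and $0\in K\subset X$. First, real Lipschitz functions extend from $K$ to $X$ with the same constant, so $\F(K)$ is isometrically the closed span of $\delta(K)$ in $\F(X)$. Second, $X^*$ is a subspace of $\Lip_0(X)$, so the rule $\beta\delta(y)=y$ defines a linear contraction $\beta:\F(X)\to X$, called the \emph{barycenter map}.

G.~Godefroy and N.~Kalton \cite{GK} discovered that $\beta$ has a linear isometric right inverse whenever $X$ is separable. They define it on a sequence $(x_n)$ with dense span, by averaging $\delta(y+x_n)-\delta(y)$ over a face of a Hilbert cube. An elementary account is given in \cite{G}. Building on \cite{DL}, G.~Godefroy and N.~Ozawa \cite{GO} placed the range of this lifting in the free space of a compact convex set, and so found a compact metric space whose free space fails the approximation property. Then P.~H\'ajek, G.~Lancien and E.~Perneck\'a \cite[Theorem 2.1]{HLP} proved that for each $\eps>0$ there are a set $K\subset X$ homeomorphic to the Cantor space, a linear embedding $R:X\to\F(K)$ with $\|R\|\,\|R^{-1}\|\le1+\eps$, and a projection of norm at most $1+\eps$ from $\F(K)$ onto $R(X)$.

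The proof in \cite{HLP} replaces the cube by a product of Cantor sets whose measures tend rapidly to $1$. Three families of operators on finite dimensional subspaces of $X$ are compared, the last one being the Godefroy--Kalton isometries. The errors are summed with the help of Singer's theorem on almost Auerbach systems, and the lifting is obtained as a limit.

Our observation is that the error caused by the gaps of a Cantor set is itself an element of $\F(K)$, because the endpoints of the gaps belong to the set. It can therefore be subtracted, and need not be small. In Section \ref{Cantor} we use this to write down an isometric lifting directly. A single Cantor set of positive measure and an arbitrary biorthogonal system with dense span are enough. The error estimates and the limit of operators disappear, and we use neither Singer's theorem nor the Godefroy--Kalton theorem. To our knowledge, the isometric statement is new.

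Let us indicate what is borrowed. Averaging over a product and testing against smooth functions is the method of \cite{GK} (see also \cite{G} and \cite{GO}), and the use of a product of fat Cantor sets comes from \cite{HLP}. On the real line, the element (\ref{gamma}) below is the indicator function of the Cantor set in $\F([0,1])=L_1[0,1]$. It is implicit in A.~Godard's description of free spaces over subsets of $\mathbb R$ \cite{Gd}, and such elements serve other purposes in \cite[Example 3.2]{AR} and \cite[Section 4]{APS}.

\section{Isometric liftings over Cantor sets}\label{Cantor}

The following statement gives Theorem 2.1 of \cite{HLP} for all $\eps>0$ at once. The space $\{0\}$, which contains no Cantor set, is of course excluded.

\begin{Theorem}\label{main}
Every separable Banach space $X\neq\{0\}$ contains a compact set $K$, with $0\in K$ and homeomorphic to the Cantor space, for which there is a linear isometry $R:X\to\F(K)$ satisfying $\beta R=Id_X$. The restriction of $R\beta$ to $\F(K)$ is a projection of norm one onto $R(X)$.
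\end{Theorem}

In particular, we recover the main application given in \cite{HLP}.

\begin{Corollary}
The Cantor space admits a compatible metric whose free space does not have the approximation property.
\end{Corollary}

\begin{proof}
This property passes to complemented subspaces, so it suffices to apply Theorem \ref{main} to Enflo's separable space without it \cite{E}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{The set $K$.} Let $(z_n)_{n\in I}$ be a linearly independent sequence with dense span in $X$, where $I=\{1,2,\dots\}$, or $I=\{1,\dots,\dim X\}$ if $X$ is finite dimensional. Inductively, let $x_n$ be a multiple of $z_n-\sum_{k<n}x_k^*(z_n)x_k$ of norm $2^{-n}$, and use the Hahn--Banach theorem to pick $x_n^*\in X^*$ with $x_n^*(x_n)=1$ and $x_n^*(x_k)=0$ for $k<n$. The system $(x_n,x_n^*)_{n\in I}$ is then biorthogonal, and the linear span $E$ of the $x_n$ is dense in $X$.

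Fix a Cantor set $C\subset[0,1]$ of Lebesgue measure $c>0$ which contains $0$ and $1$. Let $(a_j,b_j)$, $j\ge1$, be the components of $[0,1]\setminus C$. Thus $a_j,b_j\in C$ and $\sum_j(b_j-a_j)=1-c$. The map $t\mapsto\sum_nt_nx_n$ from $C^I$ to $X$ is continuous, and it is injective by biorthogonality. Hence its range $K$, which contains $0$, is homeomorphic to $C^I$ and so to the Cantor space. Give each factor $C$ the normalized Lebesgue measure, and let $\mu$ be the image on $K$ of the product probability.

For $y\in K$ and $s\in[0,1]$, let $y_{n,s}=y+(s-x_n^*(y))x_n$ be the point obtained by changing the $n$-th coordinate of $y$ to $s$. It lies in $K$ when $s\in C$. By Fubini's theorem, every continuous function $g$ on $K$ satisfies
\begin{equation}\label{fubini}
\frac1c\int_K\int_Cg(y_{n,s})\,ds\,d\mu(y)=\int_Kg\,d\mu.
\end{equation}

\smallskip
\emph{The lifting.} For $n\in I$ and $y\in K$, put
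\begin{equation}\label{gamma}
\gamma_n(y)=\delta(y_{n,1})-\delta(y_{n,0})-\sum_{j}\big(\delta(y_{n,b_j})-\delta(y_{n,a_j})\big).
\end{equation}
All the points in this formula belong to $K$, and the $j$-th term of the series has norm $(b_j-a_j)\|x_n\|$. So the series converges uniformly in $y$, and $\gamma_n$ is a continuous map from $K$ to $\F(K)$. We define a linear map $R:E\to\F(K)$ by the Bochner integrals
$$Rx_n=\frac1c\int_K\gamma_n\,d\mu.$$
Since $\beta\gamma_n(y)=\big(1-\sum_j(b_j-a_j)\big)x_n=cx_n$, we have $\beta R=Id_E$.

\smallskip
\emph{The norm of $R$.} Let $N\in I$, let $x\in E_N=\operatorname{span}\{x_1,\dots,x_N\}$, and let $f\in\Lip_0(X)$ be $1$-Lipschitz. We claim that $\langle f,Rx\rangle\le\|x\|$.

Suppose first that $f$ is smooth along $E_N$, in the sense that the directional derivative $\partial_vf(y)$ exists for all $v\in E_N$ and $y\in X$, and is linear in $v$ and continuous in $y$. For $n\le N$ and $y\in K$, the function $h(s)=f(y_{n,s})$ is of class $C^1$ on $[0,1]$, and
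$$\langle f,\gamma_n(y)\rangle=\int_0^1h'(s)\,ds-\sum_j\int_{a_j}^{b_j}h'(s)\,ds=\int_C\partial_{x_n}f(y_{n,s})\,ds.$$
By (\ref{fubini}), $\langle f,Rx_n\rangle=\int_K\partial_{x_n}f\,d\mu$. Linearity now gives
\begin{equation}\label{exact}
\langle f,Rx\rangle=\int_K\partial_xf\,d\mu\le\|x\|.
\end{equation}

For general $f$, choose smooth probability densities $\rho_k$ on the finite dimensional space $E_N$, supported in $\{\|z\|\le1/k\}$, and set
$$f_k(y)=\int_{E_N}\big(f(y-z)-f(-z)\big)\rho_k(z)\,dz,\qquad y\in X.$$
Then $f_k$ is $1$-Lipschitz, $f_k(0)=0$ and $|f_k-f|\le2/k$. For $v\in E_N$, a change of variable and differentiation under the integral give $\partial_vf_k(y)=\int_{E_N}f(y-z)\,\partial_v\rho_k(z)\,dz$. So $f_k$ is smooth along $E_N$ and satisfies (\ref{exact}). The bounded sequence of functionals $(f_k)$ converges to $f$ at each point of $\delta(X)$, hence at each point of $\F(X)$. Evaluating at $Rx$ proves the claim.

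\smallskip
Taking the supremum over $f$, we get $\|Rx\|\le\|x\|$ on $E$. Thus $R$ extends to a linear contraction from $X$ to $\F(K)$ with $\beta R=Id_X$. It is an isometry because $\|x\|=\|\beta Rx\|\le\|Rx\|$. Finally, the contraction $R\beta$ maps $\F(K)$ into $R(X)$ and fixes every point of $R(X)$, so it is the required projection.
\end{proof}

\noindent{\bf Remark.} Total disconnectedness of $C$ served only to identify the topology of $K$. If we take $C=[0,1]$, the series in (\ref{gamma}) is empty and $R$ is the Godefroy--Kalton lifting. This series and the factor $1/c$ are therefore the only changes to their formula that are needed to pass from the cube to a Cantor set.

\end{document}
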